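\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\widetilde{p}}
\newcommand{\RT}{\mathbb{R}^{3}}
\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\Sph}{\mathbb{S}^{2}}

\title[Regular paraboloids and angular integrability]
{Regular paraboloids and angular integrability for the
Navier--Stokes equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of D'Ancona and Luc\`a
  \cite{DL} on the regular set of suitable weak solutions of the
  Navier--Stokes equation with data in mixed radial-angular spaces.
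  The local energy inequality is used once, with an explicit test
  function, and angular integrability enters through H\"older's
  inequality on spheres. The solution is not decomposed and no small
  data theory is needed. The argument applies to a weaker norm of the
  data, gives a wider paraboloid, and includes the endpoint exponent.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $u$ and $P$ be the velocity and the pressure of a viscous
incompressible fluid, governed on $\Rp\times\RT$ by
\begin{equation}\label{eq:NS}
  \left\{
  \begin{array}{rcl}
    \partial_{t}u+(u\cdot\nabla)u-\Delta u & = & -\nabla P\\
    \nabla\cdot u & = & 0\\
    u(0,x) & = & u_{0}(x).
  \end{array}\right.
\end{equation}
Every divergence free $u_{0}\in L^{2}(\RT)$ generates at least one
global suitable weak solution (see \cite{CKN} and
Definition \ref{def:suit} below). We are interested in conditions on
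$u_{0}$ which force all such solutions to be regular in a given region
of space-time.

\begin{definition}
  We call $(t,x)\in\Rp\times\RT$ a \emph{regular point} of $u$ if
  $u\in L^{\infty}(U)$ for some neighbourhood $U$ of $(t,x)$.
  A \emph{regular set} is a set of regular points.
\end{definition}

The regions in question are the paraboloids
\begin{equation*}
  \Pi_{\alpha}:=\{(t,x)\in\Rp\times\RT\ \colon\ t>|x|^{2}/\alpha\},
  \qquad \alpha>0.
\end{equation*}
Caffarelli, Kohn and Nirenberg \cite[Theorem D]{CKN} showed that
$\Pi_{\varepsilon_{0}-\varepsilon}$ is regular when
$\varepsilon=\||x|^{-1/2}u_{0}\|_{L^{2}}^{2}$ is below an absolute
constant $\varepsilon_{0}$. D'Ancona and Luc\`a \cite{DL} found that the
aperture can be made arbitrarily large, either by taking smaller data or
by requiring more integrability in the angular variable.
Their result is stated in terms of the norms
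\begin{equation*}
  \|f\|_{L^{p}_{|x|}L^{\p}_{\theta}}:=
  \Big(\int_{0}^{\infty}
  \|f(\rho\,\cdot\,)\|_{L^{\p}(\Sph)}^{p}\,\rho^{2}d\rho\Big)^{\frac1p}
\end{equation*}
and of the scale invariant quantity
\begin{equation*}
  [u_{0}]_{\p}:=
  \||x|^{-\frac{2}{\p}}u_{0}\|^{\frac{\p}{2}-1}
    _{L^{\p/2}_{|x|}L^{\p}_{\theta}}\,
  \||x|^{-\frac{1}{\p}}u_{0}\|^{2-\frac{\p}{2}}_{L^{\p}},
  \qquad
  [u_{0}]_{2}=\||x|^{-\frac12}u_{0}\|_{L^{2}}.
\end{equation*}
For $\p\in(2,4)$ let
\begin{equation*}
  \theta_{1}:=\Big(\frac{2\p-4}{4-\p}\Big)^{1-\p/4},
  \qquad
  \theta_{2}:=\Big(\frac{2\p-4}{4-\p}\Big)^{1-\p/2},
\end{equation*}
and for $\p=2$ let $\theta_{1}:=0$, $\theta_{2}:=1$.
The main theorem of \cite{DL} is the following.

\begin{theorem}[D'Ancona--Luc\`a]\label{thm:DL}
  There is an absolute constant $\delta>0$ with this property.
  Suppose that $\p\in[2,4)$, $M>1$, and that the divergence free field
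  $u_{0}\in L^{2}(\RT)$ satisfies
  \begin{equation}\label{eq:hypDL}
    \theta_{1}[u_{0}]_{\p}\le\delta,
    \qquad
    \theta_{2}[u_{0}]_{\p}\le\delta e^{-4M^{2}}.
  \end{equation}
  Then $\Pi_{M\delta}$ is a regular set for every suitable weak
  solution of \eqref{eq:NS}.
\end{theorem}

In the original proof the datum is split in two parts. The first
generates a global smooth solution, by a small data theory which rests
on heat kernel and singular integral estimates in mixed norms. The
remainder solves a perturbed equation, and is controlled in moving
frames by singular weights and a stopping time argument. This method is
developed further in \cite{DL2}.

A more direct approach is due to Kang, Miura and Tsai \cite{KMT,KMT2}.
They prove in \cite[Theorem 1.3(i)]{KMT} that, if
\begin{equation}\label{eq:KMT}
  N:=\sup_{r>0}\frac1r\int_{|x|<r}|u_{0}|^{2}dx
\end{equation}
is small, then $\{t\ge cN^{2}|x|^{2}\}$ is regular. This improves the
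case $\p=2$ of Theorem \ref{thm:DL}. Their argument, which also covers
local and infinite energy solutions, propagates a supremum of local
energies over a range of scales, by means of a decomposition of the
pressure at each scale and a nonlinear Gronwall lemma. The quantity
\eqref{eq:KMT} does not detect angular integrability, and so that
statement does not give the unbounded apertures which \eqref{eq:hypDL}
allows, for data of fixed size, as $\p\to4$.

Our purpose is to prove Theorem \ref{thm:DL}, for all $\p$, from a single
inequality at a single scale. What we actually prove is a stronger
statement. From now on we write
\begin{equation*}
  \kappa:=\frac{4}{\p}-1\in[0,1],
  \qquad
  \|u_{0}\|_{(\p)}:=\||x|^{-\frac12}u_{0}\|_{L^{2}_{|x|}L^{\p}_{\theta}},
  \qquad \p\in[2,4].
\end{equation*}

\begin{theorem}\label{thm:point}
  There is an absolute constant $\delta\in(0,1]$ with this property.
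  Suppose that $\p\in[2,4]$, that $u_{0}\in L^{2}(\RT)$ is divergence
  free, and that $(t_{0},x_{0})\in\Rp\times\RT$ satisfies
  \begin{equation}\label{eq:hyppoint}
    \Big(1+\frac{|x_{0}|^{2}}{t_{0}}\Big)^{\kappa/4}
    \|u_{0}\|_{(\p)}\le\delta.
  \end{equation}
  Then $(t_{0},x_{0})$ is a regular point for every suitable weak
  solution of \eqref{eq:NS}.
\end{theorem}

We shall see that $\|u_{0}\|_{(\p)}\le[u_{0}]_{\p}$. For $\p<4$ and data
of size $\|u_{0}\|_{(\p)}=\epsilon<\delta$, the regular paraboloid has
aperture $(\delta/\epsilon)^{4/\kappa}-1$, whereas \eqref{eq:hypDL} gives
an aperture of order $|\log\epsilon|^{1/2}$ when
$[u_{0}]_{\p}=\epsilon\to0$. For $\p=2$ our rate is that of \cite{KMT}.
For $\p=4$ the whole half space $\{t>0\}$ is regular, in agreement with
the small data theorem of \cite{DL}.

The idea is to rescale so that $t_{0}=1$, and to measure the energy with
the bounded weight
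\begin{equation}\label{eq:sigma}
  \sigma(x):=(1+|x|^{2})^{-2/3}
\end{equation}
translated to $x_{0}$. The local energy inequality then gives a closed
algebraic inequality for a weighted integral of $|u|^{3}+|P|^{3/2}$,
which is the very quantity in the $\varepsilon$-regularity criterion.
Moreover, the integrals of $\sigma^{2}$ over all spheres of $\RT$ are
uniformly bounded. This is how the data are estimated, and it explains
the role of the exponent $\p=4$.

Several ingredients come from earlier work. Testing the local energy
inequality with a weight, and treating the pressure by Stein's
inequality, goes back to \cite{CKN}; see also \cite{CM}, where the
singular weight is centred at the point under study. Energy estimates
with the weights $(1+|x|)^{-\gamma}$, $0<\gamma\le2$, are due to
Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}, who used them to
construct solutions; ours is a small data version of theirs. The scheme
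of combining a local energy bound with $\varepsilon$-regularity at the
scale $\sqrt{t}$ is found in \cite{BT,BKT,KMT}, which build on
\cite{Lem}, and Proposition \ref{prop:crit} should be regarded as a
variant of \cite[Theorem 3.1]{KMT}. Our contribution is the short
derivation of this criterion, together with the observation that all of
Theorem \ref{thm:DL} follows from it by H\"older's inequality.

Section \ref{sec:prelim} states the two classical results that we use
besides Sobolev's inequality. Theorem \ref{thm:point} is proved in
Section \ref{sec:point}, and Theorem \ref{thm:DL} is deduced in
Section \ref{sec:DL}.

\section{Preliminaries}\label{sec:prelim}

The notation $A\lesssim B$ means $A\le CB$ with an absolute constant $C$,
and $A\simeq B$ means $A\lesssim B\lesssim A$. Space integrals are over
$\RT$ unless otherwise stated. We work with the same class of solutions
as \cite{DL}.

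\begin{definition}\label{def:suit}
  A \emph{suitable weak solution} of \eqref{eq:NS} is a distributional
  solution $(u,P)$ such that $\sup_{t>0}\|u(t)\|_{L^{2}}<\infty$,
  $\nabla u\in L^{2}(\Rp\times\RT)$, $u(t)\rightharpoonup u_{0}$ in
  $L^{2}$ as $t\to0$, and
  \begin{equation}\label{eq:LEI}
  \begin{split}
    \int|u|^{2}\phi(t)+2\int_{0}^{t}\!\!\int|\nabla u|^{2}\phi
    \le\int|u_{0}|^{2}\phi(0)
    &+\int_{0}^{t}\!\!\int|u|^{2}(\phi_{t}+\Delta\phi)\\
    &+\int_{0}^{t}\!\!\int(|u|^{2}+2P)\,u\cdot\nabla\phi
  \end{split}
  \end{equation}
  whenever $t>0$ and $0\le\phi\in C_{c}^{\infty}([0,\infty)\times\RT)$.
\end{definition}

As usual we take
\begin{equation}\label{eq:P}
  \textstyle
  P=\sum_{i,j}R_{i}R_{j}(u_{i}u_{j}),
\end{equation}
where $R_{j}$ are the Riesz transforms. This is no
restriction.\footnote{Let $P_{0}$ be the right hand side of \eqref{eq:P}.
By Sobolev's inequality $u\otimes u$, and hence $P_{0}$, is in
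$L^{4/3}_{t}L^{2}_{x}$. For $\eta\in C_{c}^{\infty}(0,\infty)$, the
equation shows that $\int\eta(t)\nabla(P-P_{0})\,dt$ is harmonic and
belongs to $H^{-1}(\RT)$, so it vanishes. Thus $P-P_{0}$ depends only on
$t$, and it does not contribute to \eqref{eq:LEI} because
$\nabla\cdot u=0$.}
The Sobolev inequality
$\|f\|_{L^{3}}^{2}\lesssim\|f\|_{L^{2}}\|\nabla f\|_{L^{2}}$
and H\"older's inequality in time give
\begin{equation}\label{eq:Sob}
  \int_{0}^{t}\|f\|_{L^{3}}^{3}\,ds\lesssim t^{\frac14}
  \Big(\sup_{0<s\le t}\|f(s)\|_{L^{2}}^{2}
  +\int_{0}^{t}\|\nabla f\|_{L^{2}}^{2}\,ds\Big)^{\frac32}.
\end{equation}

The first result we quote is the one scale regularity criterion
\cite[Proposition 1]{CKN}, in the form given by Lin \cite{Lin}
(see also \cite{LS}). Let $Q_{r}(t,x):=(t-r^{2},t)\times B(x,r)$.

\begin{lemma}[\cite{CKN,Lin}]\label{lem:CKN}
  There is an absolute constant $\varepsilon^{*}>0$ such that, if $(u,P)$
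  is a suitable weak solution, $t>1$ and
  \begin{equation*}
    \iint_{Q_{1}(t,x)}\big(|u|^{3}+|P|^{3/2}\big)\le\varepsilon^{*},
  \end{equation*}
  then $u\in L^{\infty}(Q_{1/2}(t,x))$.
\end{lemma}

The second is the Calder\'on--Zygmund inequality with power weights.

\begin{lemma}[\cite{Stein}]\label{lem:Stein}
  If $1<q<\infty$ and $-3/q<\beta<3-3/q$, then
  \begin{equation*}
    \||x|^{\beta}R_{i}R_{j}F\|_{L^{q}(\RT)}
    \le C_{q,\beta}\||x|^{\beta}F\|_{L^{q}(\RT)}.
  \end{equation*}
\end{lemma}

We need only $q=3/2$, where the range is $-2<\beta<1$. The case $\beta=0$
and \eqref{eq:Sob} show that every suitable weak solution satisfies
\begin{equation}\label{eq:finite}
  |u|^{3}+|P|^{3/2}\in L^{1}((0,2)\times\RT).
\end{equation}
Next, $\sigma\simeq\min\{1,|x|^{-4/3}\}$. Using $\beta=0$ for
$F\mathbf{1}_{|x|\le1}$ and $\beta=-4/3$ for $F\mathbf{1}_{|x|>1}$,
we get
\begin{equation}\label{eq:CZ}
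  \|\sigma R_{i}R_{j}F\|_{L^{3/2}}\lesssim\|\sigma F\|_{L^{3/2}}.
\end{equation}
Finally, differentiating \eqref{eq:sigma} we find
\begin{equation}\label{eq:der}
  |\nabla\sigma|=\frac{\frac43|x|}{(1+|x|^{2})^{5/3}}
  \le2\sigma^{3/2}\le2\sigma,
  \qquad
  \Delta\sigma=\frac{\frac49|x|^{2}-4}{(1+|x|^{2})^{8/3}}\le\sigma.
\end{equation}

\section{Proof of Theorem \ref{thm:point}}\label{sec:point}

\subsection{The energy estimate}

\begin{proposition}\label{prop:crit}
  There is an absolute constant $\varepsilon_{1}\in(0,1]$ such that, if
  $u$ is a suitable weak solution of \eqref{eq:NS}, $x_{0}\in\RT$ and
  \begin{equation*}
    a:=\int\sigma(x-x_{0})|u_{0}(x)|^{2}dx\le\varepsilon_{1},
  \end{equation*}
  then $(1,x_{0})$ is a regular point.
\end{proposition}

\begin{proof}
  By translation we may assume $x_{0}=0$. For $0\le t\le2$ let
  \begin{equation*}
    Y(t):=\int_{0}^{t}\!\!\int\sigma^{3/2}\big(|u|^{3}+|P|^{3/2}\big).
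  \end{equation*}
  By \eqref{eq:finite}, $Y$ is continuous and nondecreasing, with
  $Y(0)=0$.

  We use \eqref{eq:LEI}, for $0<t\le2$, with $\phi=e^{-t}\sigma(x)$.
  To justify this choice, multiply $\phi$ by a cutoff in time equal to $1$
  on $[0,2]$ and by a cutoff $\chi(x/n)$, and let $n\to\infty$. Dominated
  convergence applies by \eqref{eq:finite}, since $\phi$ and its
  derivatives are bounded. By \eqref{eq:der} we have
  $\phi_{t}+\Delta\phi\le0$ and $|\nabla\phi|\le2\sigma^{3/2}$. Since also
  $\phi\ge e^{-2}\sigma$ and $|P||u|\le|u|^{3}+|P|^{3/2}$, we obtain
  \begin{equation*}
    \int\sigma|u(t)|^{2}+\int_{0}^{t}\!\!\int\sigma|\nabla u|^{2}
    \lesssim a+Y(t).
  \end{equation*}
  The field $f:=\sigma^{1/2}u$ satisfies
  $|\nabla f|\le\sigma^{1/2}|\nabla u|+|f|$ by \eqref{eq:der}.
  As $Y$ is nondecreasing and $t\le2$, it follows that
  \begin{equation}\label{eq:energy}
    \sup_{0<s\le t}\|f(s)\|_{L^{2}}^{2}
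    +\int_{0}^{t}\|\nabla f\|_{L^{2}}^{2}\,ds\lesssim a+Y(t).
  \end{equation}
  On the other hand, \eqref{eq:P} and \eqref{eq:CZ} give
  $\|\sigma P\|_{L^{3/2}}\lesssim\|\sigma|u|^{2}\|_{L^{3/2}}
  =\|f\|_{L^{3}}^{2}$, so that
  $Y(t)\lesssim\int_{0}^{t}\|f\|_{L^{3}}^{3}ds$.
  By \eqref{eq:Sob} and \eqref{eq:energy} we conclude that
  \begin{equation}\label{eq:key}
    Y(t)\le C_{0}\,(a+Y(t))^{3/2},\qquad 0\le t\le2,
  \end{equation}
  for an absolute constant $C_{0}$.

  Fix $\varepsilon_{1}\in(0,1]$ such that
  $2\varepsilon_{1}\le\varepsilon^{*}$ and
  $C_{0}(2\varepsilon_{1})^{3/2}<\varepsilon_{1}$.
  If $a\le\varepsilon_{1}$, then \eqref{eq:key} shows that $Y$ never takes
  the value $\varepsilon_{1}$. Hence $Y(2)<\varepsilon_{1}$ by continuity.
  Since $\sigma^{3/2}\ge1/2$ on $B(0,1)$,
  \begin{equation*}
    \iint_{Q_{1}(9/8,\,0)}\big(|u|^{3}+|P|^{3/2}\big)
    \le2Y(2)\le\varepsilon^{*}.
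  \end{equation*}
  By Lemma \ref{lem:CKN}, $u$ is essentially bounded on
  $(7/8,9/8)\times B(0,1/2)$, which is a neighbourhood of $(1,0)$.
\end{proof}

\subsection{H\"older's inequality on spheres}

Let $g(\rho):=\|u_{0}(\rho\,\cdot\,)\|_{L^{\p}(\Sph)}$, so that
\begin{equation}\label{eq:g}
  \|u_{0}\|_{(\p)}^{2}=\int_{0}^{\infty}g(\rho)^{2}\rho\,d\rho.
\end{equation}

\begin{lemma}\label{lem:sphere}
  For all $\p\in[2,4]$ and $x_{0}\in\RT$,
  \begin{equation*}
    \int\sigma(x-x_{0})|u_{0}(x)|^{2}dx
    \le7\,(1+|x_{0}|^{2})^{\kappa/2}\,\|u_{0}\|_{(\p)}^{2}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Fix $\rho>0$ and let $k(\theta):=\rho\,\sigma(\rho\theta-x_{0})$ for
  $\theta\in\Sph$. By Cauchy--Schwarz,
  \begin{equation*}
    |x|\le|x_{0}|+|x-x_{0}|
    \le(1+|x_{0}|^{2})^{1/2}(1+|x-x_{0}|^{2})^{1/2},
  \end{equation*}
  and therefore $\|k\|_{L^{\infty}(\Sph)}\le(1+|x_{0}|^{2})^{1/2}$.

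  Now let $z$ be a point of the sphere $\{|x|=\rho\}$ closest to $x_{0}$.
  For $x$ on this sphere we have
  $r:=|x-z|\le|x-x_{0}|+|x_{0}-z|\le2|x-x_{0}|$. If $\omega$ is the angle
  between $x$ and $z$, then $r^{2}=2\rho^{2}(1-\cos\omega)$, so the area
  element is $2\pi\rho^{2}\sin\omega\,d\omega=2\pi r\,dr$. Thus
  \begin{equation}\label{eq:L2}
    \|k\|_{L^{2}(\Sph)}^{2}
    =\int_{|x|=\rho}\sigma(x-x_{0})^{2}\,dS
    \le\int_{0}^{\infty}\frac{2\pi r\,dr}{(1+r^{2}/4)^{4/3}}
    =12\pi<7^{2}.
  \end{equation}
  Since $\frac{1-\kappa}{2}+\frac{2}{\p}=1$, H\"older's inequality gives
  \begin{equation*}
    \int_{\Sph}k(\theta)|u_{0}(\rho\theta)|^{2}dS_{\theta}
    \le\|k\|_{L^{\infty}}^{\kappa}\|k\|_{L^{2}}^{1-\kappa}g(\rho)^{2}
    \le7\,(1+|x_{0}|^{2})^{\kappa/2}g(\rho)^{2}.
  \end{equation*}
  Integrate with respect to $\rho\,d\rho$ and use \eqref{eq:g}.
\end{proof}

\subsection{Conclusion of the proof}

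Let $\delta:=(\varepsilon_{1}/7)^{1/2}$. The scaling
\begin{equation*}
  (u,P)\mapsto
  \big(\lambda u(\lambda^{2}t,\lambda x),\
  \lambda^{2}P(\lambda^{2}t,\lambda x)\big)
\end{equation*}
preserves the class of suitable weak solutions, the norm
$\|u_{0}\|_{(\p)}$ and the ratio $|x_{0}|^{2}/t_{0}$. Taking
$\lambda=\sqrt{t_{0}}$, we may assume $t_{0}=1$. Then
Lemma \ref{lem:sphere} and \eqref{eq:hyppoint} give
$a\le7\delta^{2}=\varepsilon_{1}$, and $(1,x_{0})$ is regular by
Proposition \ref{prop:crit}. \qed

\begin{remark}
  Any weight $(1+|x|^{2})^{-\gamma/2}$ with $1<\gamma<2$ could replace
  $\sigma$, after a change of constants. The bound $\gamma<2$ is used in
  \eqref{eq:CZ}, and $\gamma>1$ in \eqref{eq:L2}. For the exponent
  $\gamma=1$ of \cite{CKN,DL} the last integral in \eqref{eq:L2} diverges,
  and the argument would not be uniform as $\p\to4$.
\end{remark}

\begin{remark}
  For the solutions considered here, Proposition \ref{prop:crit} also
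  yields the result of \cite{KMT} recalled in the introduction. Indeed,
  with $N$ as in \eqref{eq:KMT} we have
  $\int_{B(x_{0},r)}|u_{0}|^{2}\le(r+|x_{0}|)N$. Regarding $\sigma$ as a
  function of the radius, we get
  $a\le N\int_{0}^{\infty}|\sigma'(r)|(r+|x_{0}|)\,dr\lesssim(1+|x_{0}|)N$.
  By scaling, $(t,x)$ is regular whenever $(1+|x|/\sqrt{t})N$ is below an
  absolute constant.
\end{remark}

\section{Proof of Theorem \ref{thm:DL}}\label{sec:DL}

We take the constant $\delta$ of Theorem \ref{thm:point}, and check that
\eqref{eq:hypDL} implies \eqref{eq:hyppoint} on $\Pi_{M\delta}$.
We use twice the identity
\begin{equation}\label{eq:exp}
  (1-\kappa)\frac{\p}{2}+\kappa\p=2.
\end{equation}
First, by \eqref{eq:g}, \eqref{eq:exp} and H\"older's inequality,
\begin{equation*}
\begin{split}
  \|u_{0}\|_{(\p)}^{2}
  &\le\Big(\int_{0}^{\infty}g^{\p/2}\rho\,d\rho\Big)^{1-\kappa}
     \Big(\int_{0}^{\infty}g^{\p}\rho\,d\rho\Big)^{\kappa}\\
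  &=\||x|^{-\frac{2}{\p}}u_{0}\|^{\p-2}_{L^{\p/2}_{|x|}L^{\p}_{\theta}}\,
    \||x|^{-\frac{1}{\p}}u_{0}\|^{4-\p}_{L^{\p}}
  =[u_{0}]_{\p}^{2}.
\end{split}
\end{equation*}
Second, \eqref{eq:exp} can be written as
$(1-\kappa)(1-\p/4)+\kappa(1-\p/2)=0$, which shows that
$\theta_{1}^{1-\kappa}\theta_{2}^{\kappa}=1$ for $\p\in(2,4)$.
Hence \eqref{eq:hypDL} implies
\begin{equation*}
  [u_{0}]_{\p}
  =\big(\theta_{1}[u_{0}]_{\p}\big)^{1-\kappa}
   \big(\theta_{2}[u_{0}]_{\p}\big)^{\kappa}
  \le\delta e^{-4\kappa M^{2}}.
\end{equation*}
For $\p=2$ we have $\kappa=\theta_{2}=1$, and the same bound is the second
condition in \eqref{eq:hypDL}.

Now let $(t_{0},x_{0})\in\Pi_{M\delta}$. Then
$1+|x_{0}|^{2}/t_{0}<1+M\delta\le e^{M}$, and since $M>1$,
\begin{equation*}
  \Big(1+\frac{|x_{0}|^{2}}{t_{0}}\Big)^{\kappa/4}\|u_{0}\|_{(\p)}
  \le e^{\kappa M/4}\,\delta e^{-4\kappa M^{2}}\le\delta.
\end{equation*}
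By Theorem \ref{thm:point}, $(t_{0},x_{0})$ is a regular point. \qed

\end{document}
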